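\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\RK}{\leq_{\mathrm{RK}}}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ultrapowers of metric structures of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

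\begin{document}

\begin{abstract}
If the Continuum Hypothesis fails, then every unstable metric structure, of any density and in any language, has $2^{\fc}$ nonisomorphic ultrapowers over $\bbN$, and one family of ultrafilters witnesses this for all such structures at once. In ZFC, every unstable theory in a language of size at most $\fc$ has a model of density $\fc^+$ whose ultrapowers determine the ultrafilter up to isomorphism. Both results are proved for arbitrary infinite index sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of ultrapowers begun by Farah, Hart and Sherman in \cite{FHS1} and \cite{FHS2}. The main theorem of the latter paper \cite[Theorem~5.6]{FHS2} concerns a separable metric structure $A$ in a separable language, and nonprincipal ultrafilters on $\bbN$. If $A$ is stable, it has one ultrapower up to isomorphism. If $A$ is unstable, it has one ultrapower under the Continuum Hypothesis (CH) and $2^{\fc}$ otherwise. The count $2^\fc$ is due to Farah and Shelah \cite{FS}, who extended this dichotomy to structures of density at most $\fc$; the case of $(\bbN,<)$ had been settled in \cite{KSTT}. For larger unstable structures the best general lower bound we know of comes from the coinitiality invariant of Shelah \cite[VI.3]{Sh} and Dow \cite{Dow}, as used in \cite[\S2]{FHS1}. It gives only two ultrapowers when $\fc=\aleph_2$, and no information under CH.

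We determine which of these assertions survive when all restrictions on size are dropped. The assertion that there are many ultrapowers survives in a uniform version (Theorem~\ref{T.family}). If CH fails, there are $2^\fc$ ultrafilters such that an unstable ultraproduct taken along one of them is never isomorphic to an ultraproduct, \emph{of any structures at all}, taken along another. The same holds on every infinite cardinal $\kappa$ with $2^\kappa\geq\aleph_2$, with $2^{2^\kappa}$ regular ultrafilters. The number is the largest possible and the hypothesis is necessary. In particular, if CH fails then every infinite-dimensional C*-algebra and every II$_1$ factor has $2^\fc$ ultrapowers.

The assertions that the ultrapower is unique fail as badly as they can at the first cardinal above $\fc$. We show in ZFC that every unstable theory in a language of size at most $\fc$ has a model $A$ of density $\fc^+$ such that
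\[
A^\cU\cong A^\cV\quad\text{if and only if}\quad \cU\cong\cV
\]
for all nonprincipal $\cU$ and $\cV$ on $\bbN$ (Theorem~\ref{T.model}). Under CH no smaller density is possible in a separable language. Some $\aleph_0$-stable structures of cardinality $\fc^+$ behave in the same way, and a larger one has exactly two ultrapowers (\S\ref{S.Remarks}). So the dichotomy itself does not extend to all structures.

Several of our tools are borrowed. The linear orders of \S\ref{S.Linked} and the way we compare them come from Shelah's nonstructure theory \cite[\S3]{ShN}, as presented in \cite[\S\S2--3]{FS}. Ultrafilters that place a prescribed linear order in an ultrapower are built in \cite{KSTT} and \cite{FS}, and \cite{KSTT} exploits the cut just above the standard integers. The proof in \cite{FS} counts the invariants occurring in one model, which is why it needs a bound on the size, and we claim no novelty for a single structure of density at most $2^\kappa$. What is new in Theorem~\ref{T.family} is that an arbitrary isomorphism of unstable ultraproducts is shown to match the two orders directly, so that nothing has to be counted. As for Theorem~\ref{T.model}, its conclusion is classical for $\bbN$ with a predicate for each subset; the point is that one unstable formula can replace these $\fc$ predicates. That uncountable cofinalities survive in ultrapowers over $\bbN$ was used in \cite{GS} to obstruct isomorphisms; see \cite{Arai} for related results on C*-algebras.

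We close this section with terminology for ultrafilters. An ultrafilter on $\kappa$ is \emph{regular} if it has $\kappa$ members such that each point lies in only finitely many of them. It is then \emph{countably incomplete}, that is, not closed under countable intersections. We write $\cU\RK\cV$ if there is $g\colon\kappa\to\kappa$ with $g^{-1}(Y)\in\cV$ for all $Y\in\cU$, and $\cU\cong\cV$ if $g$ can be taken one-to-one on a set in $\cV$. Isomorphic ultrafilters give isomorphic ultrapowers. If $\cU\RK\cV$ and $\cV\RK\cU$, then $\cU\cong\cV$ \cite[\S9]{CN}. When no index set is mentioned, an ultrapower is taken along a nonprincipal ultrafilter on $\bbN$, and ultrapowers are counted up to isomorphism.

\section{Logic}

\subsection{Structures and the order property}
We use the logic of \cite[\S2]{FHS2}, or equivalently the many-sorted form of \cite{BYBHU}. Classical structures are included by means of the discrete metric. A tuple of variables is treated as one variable ranging over a product $D$ of domains, and every formula is bounded and uniformly continuous on $D$. We use \L o\'s's theorem freely. We also use that in an ultraproduct along a countably incomplete ultrafilter, every countable set of conditions which is approximately finitely satisfiable in $D$ is realized in $D$.

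By \cite[Theorem~5.5]{FHS2}, a theory is unstable exactly when it has the order property: for some formula $\psi$, some model contains a sequence $(a_k)$ in a domain $D$ with $\psi(a_k,a_l)=0$ for $k<l$ and $\psi(a_k,a_l)=1$ for $k\geq l$. A structure is \emph{unstable} if its theory is. It is convenient to pass to $\varphi(x,y)=\psi(y,x)-\psi(x,y)$, which is \emph{antisymmetric}: $\varphi(x,y)=-\varphi(y,x)$. For an antisymmetric $\varphi$ and a linear order $I$, a family $(a_s)_{s\in I}$ is a \emph{$\varphi$-chain} if $\varphi(a_s,a_t)=1$ whenever $s<t$. An unstable ultraproduct along a countably incomplete ultrafilter therefore contains a $\varphi$-chain indexed by $\bbN$, for a suitable $\varphi$.

\subsection{Ehrenfeucht--Mostowski models}
The \emph{order type} of a finite tuple in a linear order records which of $<$, $=$, $>$ holds between each two of its entries. The next lemma is standard.

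\begin{lemma}\label{L.EM}
Let $T$ be an unstable theory in a language of cardinality at most $\theta$, where $\theta\geq\fc$, and let $I$ be a linear order of cardinality $\theta^+$. There are a model $A$ of $T$ of density $\theta^+$, an antisymmetric formula $\varphi$ on a domain $D$, and a set $\cT$ of at most $\theta$ maps, each sending the increasing tuples from $I$ of some fixed finite length into $D(A)$, such that:
\begin{enumerate}
\item the values of these maps are dense in $D(A)$;
\item for $\tau,\sigma\in\cT$, the number $\varphi(\tau(\bar s),\sigma(\bar t))$ depends only on $\tau$, $\sigma$ and the order type of $\bar s\,\bar t$;
\item some unary map $s\mapsto a_s$ in $\cT$ is a $\varphi$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a model of $T$ with an infinite $\varphi$-chain in $D$. View it as a classical structure, with its functions, a predicate for each domain, and a predicate `$\chi<q$' for each formula $\chi$ and rational $q$. Add Skolem functions. The resulting language has at most $\theta$ symbols. By the Ehrenfeucht--Mostowski theorem \cite[\S3.3]{CK}, there is an elementarily equivalent structure generated by an indiscernible sequence $(a_s)_{s\in I}$ in $D$ in which, for $s<t$, `$\varphi(a_s,a_t)<q$' holds exactly when $q>1$.

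Keep the elements that lie in some domain, and give $\chi$ the value $\inf\{q:\chi<q\}$. The continuity moduli, and the behaviour of the connectives and quantifiers, are expressed by classical sentences. Hence identifying points at distance zero and completing the domains produces a model $A$ of $T$ in which these are the true values of the formulas. Let $\cT$ consist of the tuples of Skolem terms with values in $D$. Then (1)--(3) hold. The density of $A$ is at most $\theta^+$, and equality holds because the $a_s$ are uniformly separated.
\end{proof}

\section{Combinatorial toolbox}

\subsection{Linked linear orders}\label{S.Linked}
The reverse of a linear order $K$ is denoted by $K^*$, and $\forall^\infty s$ means `for all $s$ in some nonempty final segment.' The first notion below is an abstract form of Shelah's `weakly skeleton like.'

\begin{definition}
A function $f$ on a linear order $K$ is \emph{tame} if there is a countable $J\subseteq K$ such that $f(s)=f(t)$ whenever $s<t$ and $[s,t]\cap J=\emptyset$. Nonempty linear orders $K$ and $L$ are \emph{linked} if there are $\Phi\colon K\times L\to\bbR$, tame in each variable separately, and reals $p\neq q$ such that
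\[
(\forall^\infty s)(\forall^\infty t)\ \Phi(s,t)=p
\qquad\text{and}\qquad
(\forall^\infty t)(\forall^\infty s)\ \Phi(s,t)=q .
\]
\end{definition}

Tameness is preserved by reversing the order and by restricting to a convex subset. If final segments $[s_0,\infty)$ of $K$ and $[t_0,\infty)$ of $L$ are linked, then so are $K$ and $L$: extend $\Phi$ by zero.

\begin{lemma}\label{L.linked}
\begin{enumerate}
\item Linked orders have the same cofinality.
\item Let $\lambda$ be regular and uncountable, and let $K_\alpha$ and $L_\alpha$, for $\alpha<\lambda$, have uncountable cofinality. If $K=\sum_{\alpha<\lambda}K_\alpha^*$ and $L=\sum_{\alpha<\lambda}L_\alpha^*$ are linked, then there is a club $C\subseteq\lambda$ such that $K_\delta$ and $L_\delta$ are linked for every $\delta\in C$ of uncountable cofinality.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\cf(K)<\cf(L)$. Choose a cofinal $S\subseteq K$ of size $\cf(K)$ such that $(\forall^\infty t)\,\Phi(s,t)=p$ for each $s\in S$. Then every sufficiently large $t$ satisfies $\Phi(s,t)=p$ for all $s\in S$. This contradicts $(\forall^\infty t)(\forall^\infty s)\,\Phi(s,t)=q$. The other case is symmetric.

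(2) Pick $s_\alpha\in K_\alpha$ and $t_\alpha\in L_\alpha$. There are $\alpha_0<\lambda$ and $h\colon\lambda\to\lambda$ such that, for $\alpha\geq\alpha_0$ and $\beta\geq h(\alpha)$, we have $\Phi(s_\alpha,\cdot)=p$ on $L_\beta$ and $\Phi(\cdot,t_\alpha)=q$ on $K_\beta$. Let $C$ consist of the limit ordinals above $\alpha_0$ that are closed under $h$, and let $\delta\in C$ have uncountable cofinality.

Fix $t\in L_\delta$, and let $J$ witness that $\Phi(\cdot,t)$ is tame. Both $\delta$ and $K_\delta$ have uncountable cofinality. So there is $\alpha\in[\alpha_0,\delta)$ such that the interval $[s_\alpha,s]$ of $K$ misses $J$ for every $s$ that is sufficiently large in $K_\delta$, that is, sufficiently small in $K_\delta^*$. For such $s$ we have $\Phi(s,t)=\Phi(s_\alpha,t)=p$. In the same way, each $s\in K_\delta$ satisfies $\Phi(s,t)=q$ for all sufficiently large $t\in L_\delta$. Thus the restriction of $\Phi$ links $K_\delta$ and $L_\delta$.
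\end{proof}

\begin{lemma}\label{L.many}
For every $\mu\geq\aleph_2$ there are $2^\mu$ linear orders, each of cardinality at most $\mu$ and of uncountable cofinality, no two of which are linked.
\end{lemma}

\begin{proof}
Let $\lambda=\max(\aleph_2,\cf(\mu))$. Choose regular cardinals $\theta_i$, for $i<\lambda$, with $\aleph_2\leq\theta_i\leq\mu$ and $\sum_i\theta_i=\mu$. By Solovay's splitting theorem there are maps $e\colon\lambda\to\lambda$ and $e_i\colon\theta_i\to\theta_i$, each of which takes every value on a stationary set of ordinals of cofinality $\omega_1$. For each of the $2^\mu$ functions
\[
c\colon\{(i,j):i<\lambda,\ j<\theta_i\}\to\{\omega_1,\omega_2\}
\]
put
\[
K^c_i=\sum_{\alpha<\theta_i}c(i,e_i(\alpha))^*,
\qquad
K^c=\sum_{\delta<\lambda}\bigl(K^c_{e(\delta)}\bigr)^* .
\]
Suppose $K^c$ and $K^d$ are linked. By Lemma~\ref{L.linked}(2), $K^c_i$ and $K^d_i$ are linked for every $i$. By the same lemma, $c(i,j)$ and $d(i,j)$ are linked for all $i$ and $j$. Lemma~\ref{L.linked}(1) now gives $c=d$.
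\end{proof}

\subsection{An ultrafilter for each linear order}
Fix a nonprincipal ultrafilter $\cW$ on $\bbN=\{0,1,\dots\}$, and a linear order $I$ of uncountable coinitiality. We first build an ultrafilter on a measure algebra and then pull it back to the index set, in the spirit of the separation of variables of \cite{MS}.

Give $\bbN^I$ the product of the probability measures in which $k$ has mass $2^{-k-1}$. For $H\subseteq I$, let $\Sigma_H$ be the $\sigma$-algebra on $\bbN^I$ generated by the coordinates $x_s$, $s\in H$, and let $\Sigma=\Sigma_I$. A sequence $P=(P_k)_{k\in\bbN}$ in $\Sigma$ is \emph{supported on} $H$ if every $P_k$ is in $\Sigma_H$. Every such sequence has a countable support. For $s\in I$ put
\[
P[s]=\bigcup_k\bigl(P_k\cap\{x_s=k\}\bigr).
\]

\begin{lemma}\label{L.D}
There is an ultrafilter $\cD$ of the Boolean algebra $\Sigma$, containing all conull sets, such that for every sequence $P$:
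\begin{enumerate}
\item the truth value of `$P[s]\in\cD$' is a tame function of $s$;
\item for all sufficiently small $s$, we have $P[s]\in\cD$ if and only if $\{k:P_k\in\cD\}\in\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a strictly decreasing coinitial sequence $(p_\alpha)_{\alpha<\lambda}$ in $I$, with $\lambda$ regular and uncountable. Let $r(s)$ be the least $\alpha$ with $p_\alpha\leq s$. The sets $H_\alpha=\{s:r(s)<\alpha\}$ are final segments, increasing from $H_0=\emptyset$ to $H_\lambda=I$. Call a pair $s<t$ \emph{free over} $J\subseteq I$ if $[s,t]\cap J=\emptyset$ and, in addition, either $r(s)=r(t)$ or $r(t)\notin r[J]$.

Write $E\leftrightarrow E'$ for the complement of $E\triangle E'$. Let $\cG_\alpha$ consist of the conull sets in $\Sigma_{H_\alpha}$ together with all sets $P[s]\leftrightarrow P[t]$, where $P$ is supported on a countable $J\subseteq H_\alpha$ and $s<t$ is a pair in $H_\alpha$ free over $J$. We construct an increasing sequence of ultrafilters $\cD_\alpha\supseteq\cG_\alpha$ of $\Sigma_{H_\alpha}$, for $\alpha\leq\lambda$, such that whenever $P$ is supported on $H_\gamma$ and $r(s)=\gamma$,
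\begin{equation}\label{E.W}
P[s]\in\cD_{\gamma+1}\iff\{k:P_k\in\cD_\gamma\}\in\cW .
\end{equation}
The ultrafilter $\cD_0$ is trivial.

Suppose the construction has been carried out up to and including $\beta<\lambda$. For a finite set $F=\{s_1<\dots<s_n\}$, let $\cW^F$ be the ultrafilter on $\bbN^F$ defined by the quantifier `for $\cW$-most $v_{s_1}$, \dots, for $\cW$-most $v_{s_n}$,' with $v_{s_1}$ outermost. Its projection to a subset $F'$ of the coordinates is $\cW^{F'}$. Given a finite $F\subseteq I\setminus H_\beta$, points $v\in\bbN^F$ and $z\in\bbN^{I\setminus(H_\beta\cup F)}$, and $E\in\Sigma$, let $E^{z,v}\in\Sigma_{H_\beta}$ be obtained by substituting $z$ and $v$ for the coordinates outside $H_\beta$. Let $\cF_\beta$ be the family of those $E\in\Sigma$ such that, for every sufficiently large finite $F\subseteq I\setminus H_\beta$ and all $z$ outside a null set,
\[
\{v:E^{z,v}\in\cD_\beta\}\in\cW^F .
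\]
This is a proper filter, and it includes $\cD_\beta$.

\smallskip
\noindent\emph{Claim.} The filter $\cF_\beta$ includes $\cG_\lambda$. It also contains $P[s]$ whenever $P$ is supported on $H_\beta$, $s\notin H_\beta$, and $\{k:P_k\in\cD_\beta\}\in\cW$.
\smallskip

The second assertion holds because $P[s]^{z,v}=P_{v_s}$ as soon as $s\in F$. If $E$ is conull then, by Fubini's theorem, for almost every $z$ all the sets $E^{z,v}$ are conull, so $E\in\cF_\beta$.

Now let $E=(P[s]\leftrightarrow P[t])$, with $P$ supported on a countable $J$ and $s<t$ free over $J$. Fix $F\supseteq\{s,t\}\setminus H_\beta$ and any $z$. The sequence $Q=(P_k^{z,v})_k$ is supported on $J\cap H_\beta$, and it depends on $v$ only through the restriction of $v$ to $J\cap F$. There are three cases.

If $s,t\in H_\beta$, then $E^{z,v}=(Q[s]\leftrightarrow Q[t])$ belongs to $\cG_\beta$ for every $v$.

If $s,t\notin H_\beta$, then $E^{z,v}=(Q_{v_s}\leftrightarrow Q_{v_t})$. The map $(J\cap F)\cup\{s\}\to(J\cap F)\cup\{t\}$ that fixes $J\cap F$ is an order isomorphism. Hence $Q_{v_s}\in\cD_\beta$ for $\cW^F$-most $v$ if and only if $Q_{v_t}\in\cD_\beta$ for $\cW^F$-most $v$. It follows that $E^{z,v}\in\cD_\beta$ for $\cW^F$-most $v$.

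Finally, suppose $s\notin H_\beta$ and $t\in H_\beta$, so that $E^{z,v}=(Q_{v_s}\leftrightarrow Q[t])$. Since $r(s)\neq r(t)$, freeness gives $r(t)\notin r[J]$. The elements of $J\cap H_\beta$ lie above $t$, so $J\cap H_\beta\subseteq H_{r(t)}$. By \eqref{E.W} for $\gamma=r(t)<\beta$,
\[
Q[t]\in\cD_\beta\iff\{k:Q_k\in\cD_\beta\}\in\cW .
\]
The elements of $J\cap F$ lie below $s$, so $Q$ is determined by the $v_u$ with $u<s$. Once these are fixed, the display shows that $E^{z,v}\in\cD_\beta$ for $\cW$-most $v_s$, whatever the remaining coordinates are. This proves the claim.

Let $\cD_{\beta+1}$ be any ultrafilter of $\Sigma_{H_{\beta+1}}$ extending $\cF_\beta\cap\Sigma_{H_{\beta+1}}$. The claim, applied to $P$ and to the sequence of its complements, gives \eqref{E.W} for $\gamma=\beta$. If $\alpha\leq\lambda$ is a limit ordinal, then every finite subfamily of $\cG_\alpha\cup\bigcup_{\beta<\alpha}\cD_\beta$ lies in some $\cF_\beta$. We can therefore extend this family to an ultrafilter $\cD_\alpha$.

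Put $\cD=\cD_\lambda$, and let $P$ be supported on a countable $J$. Since $J\subseteq H_\gamma$ for all large $\gamma<\lambda$, (2) follows from \eqref{E.W}. For (1), let $J'=J\cup\{p_{r(u)}:u\in J\}$, and suppose $s<t$ and $[s,t]\cap J'=\emptyset$. If $r(s)\neq r(t)$ then $s<p_{r(t)}\leq t$, and so $r(t)\notin r[J]$. Thus the pair is free over $J$, and $(P[s]\leftrightarrow P[t])\in\cD$.
\end{proof}

\begin{proposition}\label{P.U}
Suppose that $\kappa$ is infinite, and that $I$ has uncountable coinitiality and cardinality at most $2^\kappa$. There are a regular ultrafilter $\cU$ on $\kappa$ and maps $g_s\colon\kappa\to\bbN$, for $s\in I$, such that for every bounded $f\colon\kappa\times\bbN\to\bbR$ the function
\[
\hat f(s)=\lim_{i\to\cU}f(i,g_s(i))
\]
is tame, and equals $\lim_{k\to\cW}\lim_{i\to\cU}f(i,k)$ for all sufficiently small $s$.
\end{proposition}

\begin{proof}
By \cite{EK} there are maps $g_s'\colon\kappa\to\bbN$, for $s\in I$, any finitely many of which take any prescribed values simultaneously at some point. Identify the index set with $\Omega=[\kappa]^{<\omega}\times\kappa$. Put $g_s(a,\xi)=g'_s(\xi)$ and $Z_\alpha=\{(a,\xi):\alpha\in a\}$ for $\alpha<\kappa$.

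Let $B$ be the quotient of $\Sigma$ by the null sets, a complete Boolean algebra. Consider the assignment $\{g_s=k\}\mapsto\{x_s=k\}$, $Z_\alpha\mapsto1$. If a finite meet of the images and their complements is nonzero, then the corresponding intersection in $\Omega$ is nonempty. By Sikorski's extension criterion and extension theorem \cite[\S5]{Kop}, the assignment extends to a Boolean homomorphism $j\colon\mathcal P(\Omega)\to B$. Let $\cU=\{Y:j(Y)\in\cD\}$, with $\cD$ as in Lemma~\ref{L.D}. The sets $Z_\alpha$ show that $\cU$ is regular.

For a sequence $Y=(Y_k)$ of subsets of $\Omega$, let $Y[s]=\{i:i\in Y_{g_s(i)}\}$, and let $P_k\in\Sigma$ represent $j(Y_k)$. We have $Y[s]\cap\{g_s=k\}=Y_k\cap\{g_s=k\}$. So $j(Y[s])$ and $P[s]$ agree on each $\{x_s=k\}$, and hence they are equal in $B$. Thus both conclusions of Lemma~\ref{L.D} hold with $Y$ and $\cU$ in place of $P$ and $\cD$. Apply this to the countably many sequences $Y^q_k=\{i:f(i,k)>q\}$, for $q$ rational. The proposition follows, because $I$ has uncountable coinitiality and
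\begin{align*}
\hat f(s)&=\sup\{q:Y^q[s]\in\cU\},\\
\lim_{k\to\cW}\lim_{i\to\cU}f(i,k)&=\sup\bigl\{q:\{k:Y^q_k\in\cU\}\in\cW\bigr\}.\qedhere
\end{align*}
\end{proof}

\subsection{Submeasures}
A real-valued formula can depend on many variables without depending appreciably on any one of them. For this reason an isomorphism of metric ultrapowers will at first give us only a weak form of Rudin--Keisler reduction.

A \emph{submeasure} on a set is a monotone subadditive function $\nu$ from its subsets to $[0,\infty)$ with $\nu(\emptyset)=0$. It is \emph{finitely supported} if it vanishes on the complement of a finite set. For ultrafilters on $\kappa$, write $\cV\trianglelefteq\cU$ if there are finitely supported submeasures $\nu_i$ on $\kappa$, for $i<\kappa$, such that $\nu_i(\kappa)=1$ and
\[
\lim_{i\to\cU}\nu_i(Y)=0\quad\text{for every }Y\notin\cV .
\]
The first half of the next proof adapts the classical argument that a map sending an ultrafilter to itself is the identity almost everywhere.

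\begin{lemma}\label{L.sub}
If $\cV\trianglelefteq\cU$ and $\cU\trianglelefteq\cV$, then $\cU\cong\cV$.
\end{lemma}

\begin{proof}
Suppose first that $\pi_i$ are finitely supported submeasures with $\lim_{i\to\cU}\pi_i(Y)=0$ for all $Y\notin\cU$. We claim that
\begin{equation}\label{E.diag}
\lim_{i\to\cU}\pi_i(\kappa\setminus\{i\})=0 .
\end{equation}
Put $\pi_i^-(Y)=\pi_i(Y\cap[0,i))$ and $\pi_i^+(Y)=\pi_i(Y\cap(i,\kappa))$. For each of the two signs there is a partition $\kappa=Y_0\sqcup Y_1$ such that
\[
i\in Y_e\ \Longrightarrow\ \pi_i^\pm(Y_{1-e})\geq\tfrac12\pi_i^\pm(\kappa).
\]
For $\pi^-$, place the points $i$ in increasing order, using subadditivity at each step. For $\pi^+$, finitely many of the requirements can be met by placing all other points arbitrarily and then placing the relevant points in decreasing order. Each requirement involves only finitely many points, so compactness of $\{0,1\}^\kappa$ gives the partition. Taking $e$ with $Y_e\in\cU$, we get $\lim_{i\to\cU}\pi_i^\pm(\kappa)=0$. This proves \eqref{E.diag}.

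Now let $(\nu_i)$ witness $\cV\trianglelefteq\cU$, and let $(\rho_j)$ witness $\cU\trianglelefteq\cV$. Define
\[
\pi_i(Y)=\inf\bigl\{\e>0:\nu_i(\{j:\rho_j(Y)>\e\})\leq\e\bigr\}.
\]
If $\e_1$ and $\e_2$ satisfy the inequality for $Y_1$ and $Y_2$ respectively, then $\e_1+\e_2$ satisfies it for $Y_1\cup Y_2$. So $\pi_i$ is a submeasure. It is supported on the union of the supports of the $\rho_j$, for $j$ in the support of $\nu_i$. If $Y\notin\cU$ and $\e>0$, then $\{j:\rho_j(Y)>\e\}\notin\cV$, and so $\pi_i(Y)\leq\e$ for $\cU$-most $i$. Hence \eqref{E.diag} applies.

Let $E_i=\{j:\rho_j(\kappa\setminus\{i\})\leq1/3\}$. These sets are pairwise disjoint, because $\rho_j(\kappa)=1$. By \eqref{E.diag}, for $\cU$-most $i$ we have $\nu_i(\kappa\setminus E_i)\leq1/3$, and so $\nu_i(E_i)\geq2/3$. Choose $g\colon\kappa\to\kappa$ taking the value $i$ on $E_i$. If $Y\in\cU$, then $\nu_i(g^{-1}(Y))\geq2/3$ for $\cU$-most $i$, which forces $g^{-1}(Y)\in\cV$. Thus $\cU\RK\cV$. By symmetry $\cV\RK\cU$.
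\end{proof}

\section{The order property and nonisomorphic ultrapowers}

This section contains the two main results. The first gives ultrafilters that are distinguished by all unstable structures, and the second gives structures that distinguish all ultrafilters.

\subsection{One family of ultrafilters for all structures}

\begin{theorem}\label{T.family}
Let $\kappa$ be an infinite cardinal with $2^\kappa\geq\aleph_2$. There is a family of $2^{2^\kappa}$ regular ultrafilters on $\kappa$ with the following property. Suppose that $\cU\neq\cV$ belong to the family, and that $M=\prod_\cU M_i$ and $N=\prod_\cV N_i$ are ultraproducts of arbitrary metric structures.
\begin{enumerate}
\item If $M$ is unstable, then $M\not\cong N$.
\item More generally, let $P\subseteq D(M)$ and $Q\subseteq D'(N)$ each be the common zero set of countably many formulas with parameters. Let $\varphi$ and $\varphi'$ be antisymmetric formulas, and suppose that $P$ contains a $\varphi$-chain indexed by $\bbN$. Then there is no bijection $\Theta\colon P\to Q$ with $\varphi'(\Theta x,\Theta y)=\varphi(x,y)$ for all $x,y\in P$.
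\end{enumerate}
\end{theorem}

The hypothesis on $\kappa$ excludes only the case in which $\kappa=\aleph_0$ and CH holds, and in that case the conclusion is false by \cite[Theorem~5.6]{FHS2}. Part (2) applies to relative commutants of separable subalgebras of ultraproducts of operator algebras, whenever the commutant contains an infinite chain for a quantifier-free formula.

\begin{proof}
Take the orders given by Lemma~\ref{L.many} for $\mu=2^\kappa$. For each such order $K$, apply Proposition~\ref{P.U} to $I=K^*$, obtaining $\cU_K$ and maps $g^K_s$ for $s\in K$. Suppose that a bijection $\Theta$ as in (2) exists, with $\cU=\cU_K$ and $\cV=\cU_L$. We show that $K$ and $L$ are linked, so that $K=L$. This proves (2), and (1) is the case $P=D(M)$, $Q=D(N)$. Applied to the identity map of an unstable ultrapower, it also shows that the $\cU_K$ are distinct.

Let $(a_k)_{k\in\bbN}$ be a $\varphi$-chain in $P$, and put $b_k=\Theta(a_k)$. Choose representing sequences with $a_k(i)\in D(M_i)$ and $b_k(i)\in D'(N_i)$. For $s\in K$ and $t\in L$, define $a^s\in D(M)$ and $b^t\in D'(N)$ by
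\[
a^s(i)=a_{g^K_s(i)}(i),\qquad b^t(i)=b_{g^L_t(i)}(i).
\]
Let $\chi(x)$ be a formula with parameters in $M$. Fix representatives of the parameters, and apply Proposition~\ref{P.U} to $f(i,k)=\chi^{M_i}(a_k(i))$. We find that
\begin{equation}\label{E.lim}
s\mapsto\chi(a^s)\text{ is tame},\qquad\text{and}\qquad(\forall^\infty s\in K)\ \ \chi(a^s)=\lim_{k\to\cW}\chi(a_k).
\end{equation}
The same holds in $N$, for the elements $b^t$ and $b_k$.

Since $K$ and $L$ have uncountable cofinality, we can apply \eqref{E.lim} to countably many formulas at once. So there are $s_0$ and $t_0$ such that, for all $s\geq s_0$, $t\geq t_0$ and $k\in\bbN$,
\[
a^s\in P,\qquad b^t\in Q,\qquad\varphi(a^s,a_k)=-1,\qquad\varphi'(b_k,b^t)=1 .
\]
For $s\geq s_0$ and $t\geq t_0$ put
\[
\Phi(s,t)=\varphi(a^s,\Theta^{-1}b^t)=\varphi'(\Theta a^s,b^t).
\]
The first expression shows that $\Phi$ is tame in $s$, and the second shows that it is tame in $t$. For fixed $s$ and all sufficiently large $t$,
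\[
\Phi(s,t)=\lim_{k\to\cW}\varphi'(\Theta a^s,b_k)=\lim_{k\to\cW}\varphi(a^s,a_k)=-1 .
\]
For fixed $t$ and all sufficiently large $s$,
\[
\Phi(s,t)=\lim_{k\to\cW}\varphi(a_k,\Theta^{-1}b^t)=\lim_{k\to\cW}\varphi'(b_k,b^t)=1 .
\]
Therefore $K$ and $L$ are linked.
\end{proof}

\begin{corollary}\label{C.count}
Assume that CH fails. The following hold with no restriction on density.
\begin{enumerate}
\item Every unstable metric structure has exactly $2^\fc$ ultrapowers.
\item A C*-algebra has one ultrapower if it is finite-dimensional. Otherwise it has $2^\fc$ ultrapowers, no two of which are linearly isometric.
\item Up to trace-preserving isomorphism, a tracial von Neumann algebra has one ultrapower if it is of type I, and $2^\fc$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{T.family} for $\kappa=\aleph_0$. An infinite-dimensional C*-algebra contains pairwise orthogonal positive elements $e_k$ of norm one. The norm of $e_k+(e_0+\dots+e_l)$ is $2$ for $k\leq l$ and $1$ for $k>l$. So the underlying Banach space is unstable, and (2) follows from (1).

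A tracial algebra that is not of type I has the order property, by the proof of \cite[Theorem~4.7]{FHS1}. The type I case is already contained in \cite[Lemmas~4.1, 4.4 and Proposition~4.6]{FHS1}. These results reduce it to the uniqueness of the ultrapower of a probability algebra, and none of them assumes separability.
\end{proof}

\subsection{One structure for all ultrafilters}

\begin{theorem}\label{T.model}
Let $\kappa$ be an infinite cardinal, and let $T$ be an unstable theory in a language of cardinality at most $2^\kappa$. Then $T$ has a model $A$ of density $(2^\kappa)^+$ such that, for all countably incomplete ultrafilters $\cU$ and $\cV$ on $\kappa$,
\[
A^\cU\cong A^\cV\iff\cU\cong\cV .
\]
\end{theorem}

In particular, every infinite-dimensional C*-algebra and every II$_1$ factor is elementarily equivalent to one of density $\fc^+$ whose ultrapowers determine the ultrafilter. Under CH this density is $\aleph_2$, and all smaller models in a separable language have a unique ultrapower by \cite[\S4]{FHS2}.

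\begin{proof}
Put $\theta=2^\kappa$ and $\lambda=\theta^+$, and note that $\theta^\kappa=\theta$. Fix pairwise disjoint stationary sets $S_X$, for $X\subseteq\kappa$, of ordinals below $\lambda$ of cofinality $\kappa^+$. Let $I$ consist of the quadruples $(m,\beta,\xi,z)$ with $m<\kappa$, $\beta<\lambda$, $z\in\bbZ$, and
\[
\xi<\lambda\ \text{ if }\beta\in S_X\text{ for some }X\ni m,\qquad\xi=0\ \text{ otherwise}.
\]
Order $I$ lexicographically, with the order on the third coordinate reversed. We call $\beta$ and $\xi$ the \emph{heights} of the point $(m,\beta,\xi,z)$.

The following convex subsets of $I$ will be called \emph{rays}. For $m<\kappa$, the ray $R_m$ consists of the points with first coordinate $m$, and the \emph{level} of such a point in $R_m$ is $\beta$. If $\beta\in S_X$ and $m\in X$, the ray $R_{m,\beta}$ consists of the points that begin with $(m,\beta)$, and the level of such a point in $R_{m,\beta}$ is $\xi$. Levels increase along $R_m$ and decrease along $R_{m,\beta}$. Write $R^{\geq\zeta}$ for the convex set of points of a ray $R$ whose level is at least $\zeta$.

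Let $A$, $\varphi$, $D$, $\cT$ and $(a_s)_{s\in I}$ be given by Lemma~\ref{L.EM}. If $\cU$ is countably incomplete, then by Lemma~\ref{L.EM}(1) every element of $D(A^\cU)$ has a representing sequence of the form $(\tau_i(\bar t_i))_{i<\kappa}$ with $\tau_i\in\cT$. We always choose such a sequence. The entries of the tuples $\bar t_i$ form the \emph{support} of the element, a set of at most $\kappa$ points of $I$.

Let $\Theta\colon A^\cV\to A^\cU$ be an isomorphism. By Lemma~\ref{L.sub} and symmetry, it suffices to prove that $\cV\trianglelefteq\cU$.

\medskip
\noindent\emph{Step 1: a homogeneous chain.}
For $\alpha<\lambda$, let $b_\alpha\in A^\cU$ be the image under $\Theta$ of the element represented by $(a_{(m,\alpha,0,0)})_{m<\kappa}$. The $b_\alpha$ form a $\varphi$-chain. Represent $b_\alpha$ by $(\tau_{\alpha,i}(\bar t_{\alpha,i}))_{i<\kappa}$.

If $\cf(\alpha)=\kappa^+$, the heights below $\alpha$ that occur in the support of $b_\alpha$ are bounded in $\alpha$. By Fodor's lemma, a single $\zeta<\lambda$ is a strict bound for stationarily many $\alpha>\zeta$. For each such $\alpha$, record the maps $\tau_{\alpha,i}$ and all coordinates of all entries of the $\bar t_{\alpha,i}$, replacing each height $\geq\alpha$ by the symbol $\infty$. There are at most $\theta^\kappa=\theta$ records, so the record is constant on an unbounded set $\Lambda\subseteq\lambda\setminus\zeta$. Thinning out $\Lambda$, we may assume that for $\alpha<\alpha'$ in $\Lambda$, all heights in the support of $b_\alpha$ are below $\alpha'$.

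Write $\tau_i$ for the common value of $\tau_{\alpha,i}$. Each position in the tuple $\bar t_{\alpha,i}$ is now of one of three kinds.
\begin{itemize}
\item Its record contains no $\infty$. The entry is then independent of $\alpha\in\Lambda$ and has heights below $\zeta$. We call it \emph{fixed}.
\item Its record begins with $(m,\infty)$. We say that the position is \emph{attached} to $R_m$.
\item Its record begins with $(m,\beta,\infty)$, where $\beta<\zeta$. We say that it is attached to $R_{m,\beta}$.
\end{itemize}
An entry of $\bar t_{\alpha,i}$ attached to $R$ lies in $R$, at a level which is at least $\alpha$ and less than the next element of $\Lambda$. Let $\cR_i$ be the finite set of rays to which positions of $\bar t_{\alpha,i}$ are attached. The convex sets $R^{\geq\zeta}$, for $R\in\cR_i$, are pairwise disjoint and contain no fixed entry.

\medskip
\noindent\emph{Step 2: the submeasures.}
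Fix $i$. Call an increasing tuple $\bar u$ of the same length as the $\bar t_{\alpha,i}$ \emph{admissible} if it has the same fixed entries and, at each position attached to $R$, has an entry from $R^{\geq\zeta}$. To specify an admissible tuple it suffices to choose, for each $R\in\cR_i$ separately, an increasing tuple of the right length in $R^{\geq\zeta}$.

Let $E\subseteq\cR_i$ and $\beta\in\Lambda$. An admissible $\bar u$ has \emph{pattern $E$ at $\beta$} if its entries attached to $R$ have higher levels than all entries of $\bar t_{\beta,i}$ attached to $R$ when $R\in E$, and lower levels than all of them when $R\notin E$. Every pattern occurs: take $\alpha<\beta<\gamma$ in $\Lambda$ and combine entries of $\bar t_{\alpha,i}$ and $\bar t_{\gamma,i}$. The order type of $\bar t_{\beta,i}\,\bar u$ is determined by $i$ and $E$. By Lemma~\ref{L.EM}(2), so is the number
\[
F_i(E)=\varphi\bigl(\tau_i(\bar t_{\beta,i}),\tau_i(\bar u)\bigr).
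\]
Since the $b_\alpha$ form a $\varphi$-chain, $\lim_{i\to\cU}F_i(\cR_i)=1$ and $\lim_{i\to\cU}F_i(\emptyset)=-1$.

For a set $\cY$ of rays, define
\[
\nu_i(\cY)=\max\{|F_i(E)-F_i(E')|:E,E'\subseteq\cR_i,\ E\triangle E'\subseteq\cY\}.
\]
By the triangle inequality this is a submeasure supported on $\cR_i$, and $\lim_{i\to\cU}\nu_i(\cR_i)\geq2$.

\medskip
\noindent\emph{Step 3: the submeasures concentrate on $\cV$.}
Fix $X\in\cV$. Call the rays $R_m$ with $m\in X$ \emph{good}, and all other rays \emph{bad}. We claim that
\begin{equation}\label{E.bad}
\lim_{i\to\cU}\nu_i(\{R:R\text{ is bad}\})=0 .
\end{equation}

Choose $\delta\in S_X$ such that $\Lambda\cap\delta$ is unbounded in $\delta$. For $\xi<\lambda$, let $d_\xi$ be the image under $\Theta$ of the element represented on $X$ by $(a_{(m,\delta,\xi,0)})_{m\in X}$. Then for every $y\in D(A^\cU)$,
\begin{equation}\label{E.cut}
\varphi(b_\beta,y)=\varphi(d_\xi,y)\quad\text{for all sufficiently large }\beta<\delta\text{ and }\xi<\lambda .
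\end{equation}
Indeed, the support of $\Theta^{-1}y$ has at most $\kappa$ points, while $\cf(\delta)$ and $\lambda$ are regular cardinals above $\kappa$. So for large $\beta$ and $\xi$, this support misses the closed interval from $(m,\beta,0,0)$ to $(m,\delta,\xi,0)$ for every $m\in X$. Now apply Lemma~\ref{L.EM}(2) in each coordinate $m\in X$.

Represent $d_\xi$ by $(\sigma_{\xi,i}(\bar s_{\xi,i}))_{i<\kappa}$. For each $\xi$ there are $\alpha\in\Lambda\cap\delta$ and $n\colon\kappa\to\bbN$ such that:
\begin{itemize}
\item no height in the support of $d_\xi$ lies in $[\alpha,\delta)$;
\item for each $i$, the last coordinates of the entries of $\bar s_{\xi,i}$ lie in $[-n(i),n(i)]$.
\end{itemize}
There are at most $\theta$ pairs $(\alpha,n)$. Fix one that works for all $\xi$ in an unbounded set $\Xi\subseteq\lambda$.

Let $R\in\cR_i$ be bad. Its points of level $\delta$ form a single copy of $\bbZ$. This is clear for $R=R_{m,\beta}$. For $R=R_m$ it holds because $m\notin X$, and $X$ is the only set with $\delta\in S_X$. Let $C_i(R)$ consist of the points of $R$ with level in $[\alpha,\delta)$, together with those points of level $\delta$ whose last coordinate is less than $-n(i)$ (if $R=R_m$) or greater than $n(i)$ (if $R=R_{m,\beta}$). This set is convex and has infinitely many points of level $\delta$. It contains the entries of $\bar t_{\alpha,i}$ attached to $R$. It contains no entry of $\bar s_{\xi,i}$ for any $\xi\in\Xi$.

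Fix $\gamma\in\Lambda$ with $\gamma>\delta$. For $E\subseteq\cR_i$, form an admissible tuple $\bar u_i(E)$ by filling the positions attached to $R$ with
\begin{itemize}
\item the corresponding entries of $\bar t_{\alpha,i}$, if $R\notin E$;
\item the corresponding entries of $\bar t_{\gamma,i}$, if $R\in E$ is good;
\item an increasing tuple of points of level $\delta$ in $C_i(R)$, if $R\in E$ is bad.
\end{itemize}
This tuple has pattern $E$ at every $\beta\in\Lambda\cap(\alpha,\delta)$.

Now choose $E_i,E_i'\subseteq\cR_i$ that differ only in bad rays and attain the maximum defining $\nu_i(\{R:R\text{ is bad}\})$. Let $y$ and $y'$ be represented by $(\tau_i(\bar u_i(E_i)))_i$ and $(\tau_i(\bar u_i(E_i')))_i$. For $\beta\in\Lambda\cap(\alpha,\delta)$ we have
\[
\varphi(b_\beta,y)=\lim_{i\to\cU}F_i(E_i),\qquad\varphi(b_\beta,y')=\lim_{i\to\cU}F_i(E'_i).
\]
On the other hand, wherever the increasing tuples $\bar u_i(E_i)$ and $\bar u_i(E_i')$ differ, their two entries lie in the same set $C_i(R)$. Hence for $\xi\in\Xi$ the tuples $\bar s_{\xi,i}\,\bar u_i(E_i)$ and $\bar s_{\xi,i}\,\bar u_i(E'_i)$ have the same order type, and so $\varphi(d_\xi,y)=\varphi(d_\xi,y')$. By \eqref{E.cut}, the two limits above are equal. This proves \eqref{E.bad}.

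\medskip
\noindent\emph{Step 4: conclusion.}
For $Y\subseteq\kappa$ put $\nu_i'(Y)=\min\bigl(1,\nu_i(\{R_m:m\in Y\})\bigr)$. These are finitely supported submeasures on $\kappa$. By \eqref{E.bad} with $X=\kappa$, and since $\lim_{i\to\cU}\nu_i(\cR_i)\geq2$, we have $\nu'_i(\kappa)=1$ for $\cU$-most $i$. Replace the remaining $\nu'_i$ by point masses. If $Y\notin\cV$, then \eqref{E.bad} with $X=\kappa\setminus Y$ gives $\lim_{i\to\cU}\nu'_i(Y)=0$. Thus $\cV\trianglelefteq\cU$.
\end{proof}

\section{Concluding Remarks}\label{S.Remarks}

We end with the two stable examples mentioned in the introduction, and with two problems that we have not solved. All ultrafilters below are on $\bbN$.

\subsection{A stable structure that remembers the ultrafilter}
In a countable language, a stable structure of density at most $\fc$ has a unique ultrapower (\cite{FHS2}; see \cite[\S1]{FS}). This bound is sharp.

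\begin{proposition}
There is an $\aleph_0$-stable structure $B$ of cardinality $\fc^+$, in a finite language, such that for nonprincipal $\cU$ and $\cV$ we have $B^\cU\cong B^\cV$ if and only if $\cU\cong\cV$.
\end{proposition}

\begin{proof}
Let $(L,<)$ be the dense linear order given by Theorem~\ref{T.model} for $\kappa=\aleph_0$. The structure $B$ has two sorts, the set $L$ without its order and a set $Q$, and two maps $Q\to L$. We arrange that the fibre of the resulting map $Q\to L^2$ over $(s,t)$ has cardinality $\fc^+$ if $s<t$, and $\aleph_0$ otherwise. The theory of $B$ says that $L$ and all fibres are infinite. It eliminates quantifiers and is $\aleph_0$-stable. In $B^\cU$, the fibre over $(s,t)$ has more than $\fc$ elements exactly when $s<t$ in $(L,<)^\cU$. So an isomorphism $B^\cU\cong B^\cV$ induces an isomorphism $(L,<)^\cU\cong(L,<)^\cV$.
\end{proof}

\subsection{A structure with exactly two ultrapowers}
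A \emph{weak P-point} is a nonprincipal ultrafilter that is not in the closure of any countable set of other nonprincipal ultrafilters. Kunen \cite{Ku} proved in ZFC that there are $2^\fc$ of them.

\begin{proposition}
Some $\aleph_0$-stable structure in a finite language has exactly two ultrapowers.
\end{proposition}

\begin{proof}
Define cardinals $\rho_j$, for $j<\fc$, by $\rho_0=\fc$, $\rho_{j+1}=\rho_j^+$, and $\rho_j=(\sup_{l<j}\rho_l)^{\aleph_0}$ for limit $j$. They are strictly increasing and satisfy $\rho_j^{\aleph_0}=\rho_j$.

Let $\cU$ be nonprincipal. Given ordinals $j_n<\fc$, let $j<\fc$ be least such that $j_n\leq j$ for $\cU$-most $n$. Then $\prod_\cU\rho_{j_n}$ has cardinality $\rho_j$. Indeed, if $j$ is not a limit ordinal, then $j_n=j$ for $\cU$-most $n$. If it is a limit, the cardinality $\mu$ in question lies between $\sup_{l<j}\rho_l$ and $\rho_j$. Moreover $\mu^{\aleph_0}=\mu$, since countably many sequences can be coded by one whose $n$-th term lists the $n$-th terms of the first $n$ of them.

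Enumerate the subsets of $\bbN$ as $X_j$, for $j<\fc$. For $z\in\beta\bbN$ put
\[
H(z)=\{j<\fc:j\text{ is not a successor}\}\cup\{j+1:X_j\in z\}.
\]
Let $T_z$ be the tree with three levels whose root has, for each $j\in H(z)$, exactly $\fc$ children with $\rho_j$ children each, and no other children. By the previous paragraph, $\prod_\cU T_{z_n}\cong T_z$ for $z=\lim_{n\to\cU}z_n$.

For nonempty $Z\subseteq\beta\bbN$, let $B_Z$ be the forest consisting of $2^\fc$ copies of $T_z$ for each $z\in Z$, with a sort for each level and the two parent maps. Its theory says that all sorts and fibres are infinite, and is $\aleph_0$-stable. The isomorphism type of $B_Z$ determines $Z$. Also $(B_Z)^\cU\cong B_{Z'}$, where $Z'\supseteq Z$ is the set of $\cU$-limits of sequences in $Z$.

Fix a nonprincipal $\cU_0$. It has at most $\fc$ Rudin--Keisler predecessors, so there is a weak P-point $\cV$ with $\cV\not\RK\cU_0$. Let $Z=\beta\bbN\setminus\{\cV\}$. Then $Z'$ is always either $Z$ or $\beta\bbN$, and it is $\beta\bbN$ when $\cU=\cV$. Suppose $\cV=\lim_{n\to\cU_0}z_n$ with $z_n\in Z$. If most $z_n$ are principal, then $\cV\RK\cU_0$. If most are nonprincipal, then $\cV$ is not a weak P-point. Both are impossible, so $Z'=Z$ when $\cU=\cU_0$.
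\end{proof}

\subsection{Two questions}
By Theorem~\ref{T.model}, a theory in a countable language must be stable if each of its models has a unique ultrapower. The examples above show that stability does not suffice. The first has the dimensional order property, while the second uses only two nested equivalence relations.

\begin{question}
For which stable theories does every model have a unique ultrapower?
\end{question}

When CH fails, Corollary~\ref{C.count} gives $2^\fc$ ultrapowers of every unstable model, but our proof that some model separates \emph{all} nonisomorphic ultrafilters still uses density $\fc^+$.

\begin{question}
Assume that CH fails and $\kappa=\aleph_0$. Can the model in Theorem~\ref{T.model} be taken to have density $\fc$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arai} A. Arai, \emph{On the isomorphism problem for ultraproducts of C*-algebras in continuous model theory}, arXiv:2511.15867.

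\bibitem{BYBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, Cambridge Univ. Press, 2008, pp.~315--427.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model theory}, 3rd ed., North-Holland, 1990.

\bibitem{CN} W. W. Comfort and S. Negrepontis, \emph{The theory of ultrafilters}, Springer, 1974.

\bibitem{Dow} A. Dow, \emph{On ultrapowers of Boolean algebras}, Topology Proc. \textbf{9} (1984), 269--291.

\bibitem{EK} R. Engelking and M. Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

\bibitem{FHS1} I. Farah, B. Hart, and D. Sherman, \emph{Model theory of operator algebras I: Stability}, Bull. Lond. Math. Soc. \textbf{45} (2013), 825--838; arXiv:0908.2790.

\bibitem{FHS2} I. Farah, B. Hart, and D. Sherman, \emph{Model theory of operator algebras II: Model theory}, Israel J. Math. \textbf{201} (2014), 477--505; arXiv:1004.0741.

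\bibitem{FS} I. Farah and S. Shelah, \emph{A dichotomy for the number of ultrapowers}, J. Math. Log. \textbf{10} (2010), 45--81.

\bibitem{GS} M. Golshani and S. Shelah, \emph{The Keisler--Shelah isomorphism theorem and the continuum hypothesis}, arXiv:2108.03977.

\bibitem{Kop} S. Koppelberg, \emph{Handbook of Boolean algebras}, Vol.~1, North-Holland, 1989.

\bibitem{KSTT} L. Kramer, S. Shelah, K. Tent, and S. Thomas, \emph{Asymptotic cones of finitely presented groups}, Adv. Math. \textbf{193} (2005), 142--173.

\bibitem{Ku} K. Kunen, \emph{Weak P-points in $\bbN^*$}, Topology, Vol.~II (Budapest, 1978), North-Holland, 1980, pp.~741--749.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{A dividing line within simple unstable theories}, Adv. Math. \textbf{249} (2013), 250--288.

\bibitem{Sh} S. Shelah, \emph{Classification theory and the number of nonisomorphic models}, 2nd ed., North-Holland, 1990.

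\bibitem{ShN} S. Shelah, \emph{General non-structure theory}, arXiv:1011.3576.

\end{thebibliography}

\end{document}
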